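# The unfolding of Petri nets into event structures with symmetry is a right biadjoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lechenne and Paquet unfold a Petri net into an event structure with symmetry. They state a universal property relative to event structures without symmetry. We prove a non-relative one: the same unfolding has a left biadjoint, once the category of nets is enlarged by allowing linear equations between places. Ordinary nets, with all their maps, form a full subcategory of the enlarged category, and we prove that some enlargement is necessary. We also show that the relative adjunction, as stated, holds for a net only when its unfolding has trivial symmetry. A corrected form, valid for all nets, is a special case of our theorem.

## 1. Introduction

### 1.1 Previous results

The unfolding of safe nets into event structures is right adjoint to a functor $\mathcal N$ that turns an event structure into an occurrence net [NPW, W1]. Meseguer, Montanari and Sassone extended this beyond safe nets, under restrictions on nets or maps [MMS].

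In general, indistinguishable tokens destroy the uniqueness part of the universal property. Winskel introduced event structures with symmetry [W2]. Hayman and Winskel then characterised the *occurrence net* unfolding of a general net up to symmetry [HW1, HW2]. Staton and Winskel related event structures with symmetry to presheaves and sketched an application to nets [SW]. Kock removes the symmetry by naming tokens and arcs [K].

The strongest statement I know of that relates ordinary nets to event structures with symmetry is the main theorem of Lechenne and Paquet [LP, Theorem 4.9]. They equip the unfolding of a net $P$ with a symmetry, obtaining $[\![P]\!]$, and assert a natural equivalence

$$\mathbf{EvSym}(JE,[\![P]\!])\simeq\mathbf{Petri}(\mathcal NE,P).\tag{LP}$$

Here $JE$ is the event structure $E$ with the trivial symmetry, and the right side is a set. The statement is relative: it assigns no net to an event structure with nontrivial symmetry, such as $[\![P]\!]$ itself.

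### 1.2 New results

A *net with equations* is a net with a congruence on the $\mathbb N$-linear combinations of its places. These form an ordinary category $\mathbf{EqNet}$, which contains $\mathbf{Petri}$ as a full subcategory.

An event structure with symmetry is *bounded* if each orbit of events is a finite union of sets of pairwise conflicting events. This includes every $JE$ and every structure with finite orbits. The bounded structures form a full sub-2-category $\mathbf{EvSym}_b$ of $\mathbf{EvSym}$.

**Theorem A.** *The unfolding extends to a pseudofunctor $[\![-]\!]:\mathbf{EqNet}\to\mathbf{EvSym}_b$ that has a left biadjoint $L$. Thus, naturally in $A$ and $P$,*

$$\mathbf{EvSym}(A,[\![P]\!])\simeq\mathbf{EqNet}(LA,P).$$

*Moreover:*

- *(a) The underlying net of $LJE$ can be taken to be $\mathcal NE$, and the unit at $JE$ is then an isomorphism.*
- *(b) If $A$ is finite, $LA$ can be taken to be a finite net with finitely many generating equations.*
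- *(c) An event structure with symmetry has a map to some unfolding if and only if it is bounded. So no larger class of structures $A$ is possible.*

Two consequences concern ordinary nets only. Call a net map *functional* if its multirelation on places is the converse of a partial function.

**Corollary B.**

1. *For every event structure $E$ and net $P$ there is a natural equivalence $\mathbf{EvSym}(JE,[\![P]\!])\simeq\mathbf{Petri}(\mathcal NE,P)/{\approx}$. Here $\varphi\approx\psi$ if $\varphi$ and $\psi$ have the same restriction to $\mathcal Nx$ for each configuration $x$ of $E$.*
2. *The unfolding, as a pseudofunctor from ordinary nets and functional maps to $\mathbf{EvSym}_b$, has a left biadjoint.*

The quotient in Corollary B(1) cannot be omitted: **(LP) is false as stated**, already for a net with one place and one transition (Example 6). The next theorem says exactly when it holds. A *batch* is the set of tokens put in one place by one event, or by the initial marking.

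**Theorem C.** *For a net $P$, the following are equivalent.*

1. *(LP) holds for all $E$, naturally in $E$.*
2. *The same holds with some event structure with symmetry in place of $[\![P]\!]$.*
3. *Every event of the unfolding consumes all or none of each batch.*
4. *Every symmetry of $[\![P]\!]$ is an identity.*

*Also, no replacement for $\mathcal N$ with values in $\mathbf{Petri}$ makes (LP) hold naturally in $P$.*

Theorem A adds objects to $\mathbf{Petri}$, and Corollary B(2) removes maps. Adding 2-cells instead cannot work.

**Theorem D.** *Let $\mathcal K$ be any 2-category with underlying category $\mathbf{Petri}$ on which the unfolding is a pseudofunctor to $\mathbf{EvSym}_b$. This pseudofunctor has no left biadjoint.*

As in [LP], nets are *grounded*: each transition consumes a token. For countable $A$, the universal property survives without this hypothesis.

**Theorem E.** *Allow ungrounded nets, and unfold each transition without inputs into countably infinitely many events. Then $\mathbf{EvSym}(A,[\![P]\!])\simeq\mathbf{EqNet}(LA,P)$ for every $P$ and every countable $A$, bounded or not, naturally in $A$.*

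**Credit for the methods.** Constructing a left adjoint whose places are "regions" is an idea from net synthesis. Mukund [M] and Hoogers, Kleijn and Thiagarajan [HKT] use it, with backward maps on places, for step transition systems and local event structures. Our regions adapt the token flow regions of Lorenz and Juhás [LJ; see also BDLM]. Lemma 3 is the known weak universality of the unfolding [HW1], which we prove in the generality we need.

## 2. Definitions

### 2.1 Event structures

An *event structure* is a set $E$ with a partial order $\le$ and a symmetric irreflexive relation $\#$. Each $[e]=\{d:d\le e\}$ must be finite, and $d\mathrel\#e\le e'$ must imply $d\mathrel\#e'$.

A *configuration* is a finite, down-closed, conflict-free set. A *clique* is a set of pairwise conflicting events, possibly empty or infinite. A *map* is a function that sends each configuration injectively onto a configuration.

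We adjoin a symbol $\bot$ below all events and write $x_\bot=x\cup\{\bot\}$. All functions on events or transitions fix $\bot$. A map $f$ has the following properties.

- **(M1)** If $a'<fe$, then $a'=fa$ for a unique $a<e$. Hence, if $x$ is a configuration, $a\in x_\bot$, $e\in x$ and $fa<fe$, then $a<e$.
- **(M2)** The preimage of a clique is a clique.

For (M1), note that $f[e]$ is down-closed and that $f$ is injective on configurations. For (M2), note that $[d]\cup[e]$ is a configuration unless $d\mathrel\#e$.

An *event structure with symmetry* has a set of bijections $\theta:x\cong y$ between configurations, called symmetries. This set contains the identities and is closed under composition, inverses and restriction to subconfigurations. Each symmetry with domain $x$ must extend to a symmetry on any configuration containing $x$.

A map $f$ *preserves symmetry* if $fe\mapsto f(\theta e)$ is a symmetry whenever $\theta$ is. We write $f\sim g$ if, for every configuration $x$, the bijection $fe\mapsto ge$ ($e\in x$) is a symmetry. The 2-category $\mathbf{EvSym}$ has the symmetry-preserving maps as 1-cells, with a unique 2-cell $f\Rightarrow g$ when $f\sim g$ and none otherwise [W2].

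The *orbit* $\bar e$ of an event is the set of its images under symmetries. Restricting $\theta$ and $\theta^{-1}$ shows that $\theta[e]=[\theta e]$, so the orbits partition the events.

### 2.2 Nets

A *net* $P$ consists of sets $S$ of places and $T$ of transitions, with functions

$$\mathrm{pre}:S\times T\to\mathbb N,\qquad \mathrm{post}:S\times T_\bot\to\mathbb N.$$

The initial marking is $\mathrm{post}(-,\bot)$. Every place must have some nonzero value of pre or post. Except in Section 7, nets are grounded: $\mathrm{pre}(-,t)\neq0$ for all $t$.

We allow infinite supports and marked isolated places, because $\mathcal NE$ has them. The nets of [LP] form a full subcategory of ours.

For $m:S\to\mathbb N\cup\{\infty\}$, put $\mathrm{pre}(m,t)=\sum_s m(s)\,\mathrm{pre}(s,t)$, and likewise for post. Call $m$ a *combination* if all these numbers are finite. This forces $m$ to be finite-valued. Let $C(P)$ be the set of combinations; it includes the places. All our sums have nonnegative terms, so they can be rearranged freely.

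A *net map* $\varphi:P\to P'$ consists of a function $\varphi:T\to T'$ and a combination $\varphi^*s\in C(P)$ for each place $s$ of $P'$, such that

$$\mathrm{pre}(\varphi^*s,t)=\mathrm{pre}(s,\varphi t)\quad(t\in T),\qquad \mathrm{post}(\varphi^*s,t)=\mathrm{post}(s,\varphi t)\quad(t\in T_\bot).$$

These are the usual multirelation maps, with the multirelation listed by columns. The assignment $\varphi^*$ extends additively to $C(P')\to C(P)$ and satisfies the same identities there. Composition is given by $(\psi\varphi)^*=\varphi^*\psi^*$. This defines $\mathbf{Petri}$. A map is functional when each $\varphi^*s$ is a single place or $0$.

A *net with equations* is a net with an equivalence relation $\equiv$ on $C(P)$ such that:

- **(E1)** Equivalent combinations have the same pre and post.
- **(E2)** If $m_i\equiv m_i'$ for all $i$ and $\sum_i m_i$ is a combination, then $\sum_i m_i\equiv\sum_i m'_i$.

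For parallel net maps out of such a net, write $\varphi\approx\psi$ if they agree on transitions and $\varphi^*s\equiv\psi^*s$ for every place $s$. By (E2), we then have $\varphi^*m\equiv\psi^*m$ for every combination $m$.

A morphism of $\mathbf{EqNet}$ is a $\approx$-class of net maps $\varphi$ such that $\varphi^*$ preserves $\equiv$. Composition respects these classes. Taking $\equiv$ to be equality embeds $\mathbf{Petri}$ fully and faithfully.

## 3. Token flows

The net $\mathcal NE$ has transition set $E$. Its places are the pairs $(a,K)$, where $a\in E_\bot$ and $K$ is a clique of events strictly above $a$. The place $(a,K)$ receives one token from $a$, each member of $K$ consumes one token from it, and it has no other arcs. The places $(\bot,\{e\})$ make the net grounded.

For $f:E\to E'$, the map $\mathcal Nf$ is $f$ on transitions, and

$$(\mathcal Nf)^*(a',K')=\sum_{a:\,fa=a'}\big(a,\{e>a:fe\in K'\}\big).\tag{1}$$

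The summands are places by (M2). By (M1), formula (1) defines a net map and respects composition. This is the standard functor $\mathcal N$.

For $m\in C(\mathcal NE)$, define the *flow* from $a\in E_\bot$ to $e\in E$ by

$$F_m(a,e)=\sum_{K\ni e}m(a,K).$$

It vanishes unless $a<e$, and $\mathrm{pre}(m,e)=\sum_{a<e}F_m(a,e)$. Put

$$m\equiv_E m'\iff F_m=F_{m'}\ \text{ and }\ \mathrm{post}(m,-)=\mathrm{post}(m',-).$$

This relation satisfies (E1) and (E2), so $\overline{\mathcal N}E=(\mathcal NE,\equiv_E)$ is a net with equations. For example, if $d\mathrel\#e$ then

$$(\bot,\{d\})+(\bot,\{e\})\equiv_E(\bot,\varnothing)+(\bot,\{d,e\}).$$

For maps out of $\mathcal NE$, the symbol $\approx$ always refers to $\equiv_E$.

**Lemma 1.**

1. *Let $f:E\to E'$ be a map, $x$ a configuration of $E$, $a\in x_\bot$ and $e\in x$. Then $F_{(\mathcal Nf)^*m}(a,e)=F_m(fa,fe)$.*
2. *$\overline{\mathcal N}$ is a functor to $\mathbf{EqNet}$.*
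3. *Two net maps $\varphi,\psi:\mathcal NE\to P$ satisfy $\varphi\approx\psi$ if and only if their restrictions to $\mathcal Nx$ are equal for every configuration $x$.*

*Proof.* For (1), by additivity we may take $m=(a',K')$. The right side is $1$ if $fa=a'$ and $fe\in K'$, and $0$ otherwise. The left side additionally requires $a<e$, which follows from (M1).

Taking $x=[e]$ in (1) shows that $(\mathcal Nf)^*$ preserves the equations. This gives (2).

By (1), $\varphi\approx\psi$ holds exactly when it holds after restriction to each configuration $x$. In $x$, cliques have at most one element. So a combination $m$ of $\mathcal Nx$ is recovered from

$$m(a,\{e\})=F_m(a,e),\qquad m(a,\varnothing)=\mathrm{post}(m,a)-\sum_eF_m(a,e).$$

Thus $\equiv_x$ is equality, which gives (3). ∎

## 4. The unfolding

### 4.1 Construction

Let $P$ be a net. We generate tokens and events simultaneously, using the following terms.

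- An event is a pair $e=(X,t)$. It has *label* $\ell e=t$ and *consumes* the set of tokens $X$.
- If $a$ is $\bot$ or an event and $s$ is a place, the *batch* $(a,s)$ consists of the $s$-tokens $(a,s,i)$ with $0\le i<\mathrm{post}(s,\ell a)$. Their *producer* is $a$.
- A *$t$-set* is a set of tokens containing exactly $\mathrm{pre}(s,t)$ $s$-tokens for each $s$.
- A *run* is a finite set $x$ of events that consume pairwise disjoint sets of tokens, all with producers in $x_\bot$. Its *cut* is the set of tokens produced in $x_\bot$ and not consumed in $x$.

Starting from the empty run, the events are generated by one rule: if $X$ is a $t$-set contained in the cut of a run, then $(X,t)$ is an event.

The order is generated by "$a$ produces a token that $e$ consumes". Put $e\mathrel\#e'$ if distinct events $d\le e$ and $d'\le e'$ consume a common token. If $e$ is generated from the run $x$, then $[e]$ lies in the run $x\cup\{e\}$. So we obtain an event structure $U=U(P)$ whose configurations are the runs. It has the following property.

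- **(U)** The one-event extensions of a configuration $x$ are exactly the sets $x\cup\{(X,t)\}$, where $X$ is a $t$-set in the cut of $x$.

Here groundedness gives $X\ne\varnothing$, and hence $(X,t)\notin x$.

Let $w_s(a,e)$ be the number of tokens of the batch $(a,s)$ that $e$ consumes. For $m\in C(P)$, put $w_m=\sum_sm(s)w_s$. A bijection $\theta:x\cong y$ between configurations is a *symmetry* of $U$ if

$$\ell(\theta e)=\ell e,\qquad w_s(\theta a,\theta e)=w_s(a,e)\qquad(a\in x_\bot,\ e\in x,\ s\in S).$$

Now suppose that $P$ has equations. Call an event $e$ *lawful* if $w_m(-,e)=w_{m'}(-,e)$ whenever $m\equiv m'$. Define $[\![P]\!]$ to consist of the events $e$ for which all of $[e]$ is lawful, with the induced order, conflict and symmetries. For an ordinary net, $[\![P]\!]$ is all of $U$.

**Lemma 2.** *$[\![P]\!]$ is a bounded event structure with symmetry.*

*Proof.* We first treat $U$. The symmetries include the identities and are closed under composition and inverses. They are order isomorphisms, since the order is generated by the pairs at which some $w_s$ is positive. So they restrict to subconfigurations.

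For extension, it suffices to add one event. Let $\theta:x\cong y$ be a symmetry and let $e=(X,t)$ extend $x$. For $a\in x_\bot$, the cut of $x$ contains

$$\mathrm{post}(s,\ell a)-\sum_{d\in x}w_s(a,d)$$

tokens of the batch $(a,s)$. The cut of $y$ contains the same number from $(\theta a,s)$. Choose $w_s(a,e)$ of the latter, for each $a$ and $s$. The chosen tokens form a $t$-set $X'$. By (U), sending $e$ to $(X',t)$ extends $\theta$ to a symmetry.

For boundedness, fix an event $e$. By groundedness, there are a chain $\bot=a_0<\dots<a_k=e$ and places $s_j$ with $w_{s_j}(a_{j-1},a_j)>0$. For each $e'\in\bar e$, choose a symmetry $\theta$ with $\theta e=e'$. Then choose indices $i_j$ such that $\theta a_j$ consumes the token $(\theta a_{j-1},s_j,i_j)$. Colour $e'$ by $(i_1,\dots,i_k)$.

There are finitely many colours, since $i_j<\mathrm{post}(s_j,\ell a_{j-1})$. Suppose that two events of the same colour are not in conflict. Their chains then lie in one configuration, where each token has at most one consumer. By induction on $j$ the chains coincide, so the two events are equal. Thus each colour class is a clique.

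Finally, symmetries preserve lawfulness. So $[\![P]\!]$ is a down-closed union of orbits of $U$, and it inherits all these properties. ∎

### 4.2 Lifting

The consumers of a token $c$ form a clique $K_c$ above its producer. Define a net map $\varepsilon:\mathcal NU\to P$ by

$$\varepsilon e=\ell e,\qquad \varepsilon^*s=\sum_{c=(a,s,i)}(a,K_c).$$

Then $F_{\varepsilon^*m}=w_m$. For $f:E\to U$, put $\hat f=\varepsilon\circ\mathcal Nf$. Formula (1) gives

$$\hat f^*s=\sum_{a\in E_\bot}\ \sum_{i<\mathrm{post}(s,\ell fa)}\big(a,\{e>a: fe\text{ consumes }(fa,s,i)\}\big).\tag{2}$$

By Lemma 1(1), for every configuration $x$ of $E$,

$$F_{\hat f^*m}(a,e)=w_m(fa,fe)\qquad(a\in x_\bot,\ e\in x).\tag{3}$$

For the nets of [LP], $U$ is the event structure of the usual occurrence net unfolding, and $f\mapsto\hat f$ is the function underlying (LP). By Lemma 1(3), our symmetry is the one defined in [LP, Proposition 4.6].

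**Lemma 3.** *Every net map $\varphi:\mathcal NE\to P$ equals $\hat f$ for some map $f:E\to U$.*

*Proof.* For each $a\in E_\bot$ and each place $s$, we have $\sum_K(\varphi^*s)(a,K)=\mathrm{post}(s,\varphi a)$. So we can list cliques $K(a,s,i)$, for $0\le i<\mathrm{post}(s,\varphi a)$, with each $K$ occurring $(\varphi^*s)(a,K)$ times. Define recursively

$$fe=(X_e,\varphi e),\qquad X_e=\{(fa,s,i):e\in K(a,s,i)\}.$$

We show by induction on $|x|$ that $f$ sends each configuration $x$ injectively onto a configuration of $U$. Let $e$ be maximal in $x$, and put $y=x\setminus\{e\}$. Since $f$ is injective on $y_\bot$, the number of $s$-tokens in $X_e$ is $\mathrm{pre}(\varphi^*s,e)=\mathrm{pre}(s,\varphi e)$.

Suppose that $(fa,s,i)\in X_e$, with $a<e$, is also consumed by $fd$ for some $d\in y$. Injectivity on $y_\bot$ puts both $d$ and $e$ in the clique $K(a,s,i)$, which is impossible. So $X_e$ lies in the cut of $fy$, and (U) completes the induction.

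For $a<e$, injectivity on $[e]_\bot$ shows that $fe$ consumes $(fa,s,i)$ exactly when $e\in K(a,s,i)$. By (2), $\hat f=\varphi$. ∎

## 5. The biadjunction

Let $A$ be an event structure with symmetry, with underlying event structure $E$. A *region* of $A$ is a combination $m\in C(\mathcal NE)$ such that $\mathrm{post}(m,-)$ is constant on orbits and

$$F_m(\theta a,\theta e)=F_m(a,e)$$

for every symmetry $\theta:x\cong y$, every $a\in x_\bot$ and every $e\in x$. Summing over $a$ shows that $\mathrm{pre}(m,-)$ is also constant on orbits. Regions are closed under $\equiv_E$, and under sums that are combinations.

A net map $\varphi:\mathcal NE\to P$ is *invariant* if it is constant on orbits and each $\varphi^*s$ is a region. This depends only on the $\approx$-class of $\varphi$, and it is preserved by postcomposition.

**Proposition 4.** *For $P\in\mathbf{EqNet}$, the assignment $f\mapsto\hat f$ induces a bijection from $\mathbf{EvSym}(A,[\![P]\!])/{\sim}$ to the set of invariant morphisms $\overline{\mathcal N}E\to P$.*

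*Proof.* By Lemma 3, it suffices to prove three claims about maps $f,g:E\to U$.

*(i) $f$ lands in $[\![P]\!]$ if and only if $\hat f^*$ preserves the equations.* Let $m\equiv m'$. By (E1), $\hat f^*m$ and $\hat f^*m'$ have the same post. By (3), they have the same flows exactly when $w_m(fa,fe)=w_{m'}(fa,fe)$ for all $a<e$. By (M1), every producer of a token consumed by $fe$ has the form $fa$ with $a<e$. So $\hat f^*$ preserves the equations exactly when every $fe$ is lawful. The image of $f$ is down-closed, which proves (i).

*(ii) $f$ preserves symmetry if and only if $\hat f$ is invariant.* The bijections $fe\mapsto f(\theta e)$ all preserve labels exactly when $\hat f$ is constant on orbits. In that case each $\mathrm{post}(\hat f^*s,-)$ is constant on orbits too. By (3), these bijections preserve $w_s$ exactly when $\hat f^*s$ satisfies the flow condition for a region.

*(iii) $f\sim g$ if and only if $\hat f\approx\hat g$.* By (3), $f\sim g$ says that $\ell f=\ell g$ and that $\hat f^*s$ and $\hat g^*s$ have equal flows within each configuration. This covers all pairs $a<e$. Equality of their posts follows from $\ell f=\ell g$. ∎

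Proposition 4 defines the unfolding on morphisms. Given $\varphi:P\to P'$, let $[\![\varphi]\!]:[\![P]\!]\to[\![P']\!]$ correspond to the invariant morphism $\varphi\circ\widehat{\mathrm{id}}$. For every $f:A\to[\![P]\!]$ we then have

$$\widehat{[\![\varphi]\!]\circ f}\approx\varphi\circ\hat f.\tag{4}$$

By (4) and Proposition 4, $[\![-]\!]$ preserves identities and composition up to $\sim$. On $\mathbf{Petri}$ this is the usual action, obtained by lifting $\varphi\circ\varepsilon$.

**The net $LA$.** Let $A$ be bounded. Choose a set $G$ of nonzero regions such that every region is $\equiv_E$ to a sum of members of $G$. Repetitions and infinite sums are allowed. The set of all nonzero regions is one such choice.

The places of $LA$ are the members of $G$, and its transitions are the orbits of $A$. Put

$$\mathrm{pre}(g,\bar e)=\mathrm{pre}(g,e),\qquad\mathrm{post}(g,\bar e)=\mathrm{post}(g,e),$$

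and give $g$ the initial marking $\mathrm{post}(g,\bot)$.

This net is grounded. Indeed, partition an orbit $\bar e$ into cliques $K_1,\dots,K_n$. Then $m=\sum_i(\bot,K_i)$ is a region with $\mathrm{pre}(m,e)=1$. Hence $\mathrm{pre}(g,e)>0$ for some $g\in G$.

Define a net map $q:\mathcal NE\to LA$ by $qe=\bar e$ and $q^*g=g$. Give $LA$ the equations

$$k\equiv k'\iff q^*k\equiv_Eq^*k'.$$

Axiom (E1) holds because $q$ is onto on transitions, and (E2) holds because $q^*$ is additive. So $q$ is an invariant morphism $\overline{\mathcal N}E\to LA$.

Every region is $\equiv_E$ to some $q^*k$. To see this, write it as a sum of members of $G$ up to $\equiv_E$, and let $k(g)$ count the occurrences of $g$. This $k$ has finite pre and post, so it is a combination.

**Proposition 5.** *Composition with $q$ is a bijection from $\mathbf{EqNet}(LA,P)$ to the set of invariant morphisms $\overline{\mathcal N}E\to P$.*

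*Proof.* Each $\psi q$ is invariant because $q$ is. If $\psi q\approx\psi'q$, then $\psi\approx\psi'$, by the definition of the equations and because $q$ is onto on transitions.

Now let $\varphi$ be an invariant morphism. Put $\psi\bar e=\varphi e$. For each place $s$ of $P$, choose $\psi^*s\in C(LA)$ with $q^*\psi^*s\equiv_E\varphi^*s$. Then

$$\mathrm{pre}(\psi^*s,\bar e)=\mathrm{pre}(\varphi^*s,e)=\mathrm{pre}(s,\varphi e),$$

and likewise for post. So $\psi$ is a net map.

By (E2), $q^*\psi^*m\equiv_E\varphi^*m$ for every $m\in C(P)$. Since $\varphi^*$ preserves the equations, so does $\psi^*$. Finally, $\psi q\approx\varphi$ by construction. ∎

### Proof of Theorem A

Propositions 4 and 5 give a bijection

$$\mathbf{EqNet}(LA,P)\cong\mathbf{EvSym}(A,[\![P]\!])/{\sim},$$

under which $\psi$ corresponds to $f$ when $\psi q\approx\hat f$. By (4), it is natural in $P$. Therefore the functor $[\![-]\!]:\mathbf{EqNet}\to\mathbf{EvSym}_b/{\sim}$ has a left adjoint with object part $L$. In particular, $LA$ is independent of $G$ up to isomorphism.

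The hom-categories of $\mathbf{EvSym}_b$ are equivalence relations, so the quotient $\mathbf{EvSym}_b\to\mathbf{EvSym}_b/{\sim}$ is a biequivalence. This gives the biadjunction.

**(a)** For $A=JE$, every combination is a region. Take $G$ to be the set of places of $\mathcal NE$. Then $LJE=\overline{\mathcal N}E$ and $q=\mathrm{id}$. The unit $u$ satisfies $\hat u\approx\mathrm{id}$, so $\ell u=\mathrm{id}_E$.

We show by induction on $|[e]|$ that $U(\mathcal NE)$ has at most one event labelled $e$. Each input place $(a,K)$ of $e$ has $a<e$. By induction, this place has at most one token in the whole unfolding. So there is at most one $e$-set, as required.

Hence $u$ is a bijection with inverse $\ell$, and all symmetries of $U(\mathcal NE)$ are identities. The places $(a,\{e\})$ for $a<e$, and $(\bot,\{d,e\})$ for $d\mathrel\#e$, show that $u$ preserves order and conflict. So $\ell$ is a map of event structures, and $u$ is an isomorphism.

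**(b)** If $A$ is finite, its regions are the solutions in some $\mathbb N^n$ of a homogeneous linear system. If $g\le m$ are regions, so is $m-g$. Thus we may take $G$ to be the set of minimal nonzero regions, which is finite by Dickson's lemma. Every congruence on a finitely generated commutative monoid is finitely generated [R]. This applies to $\equiv$ on $\mathbb N^G$.

**(c)** If $A$ is bounded, the unit maps it to an unfolding. Conversely, a map $A\to[\![P]\!]$ sends each orbit into an orbit. So $A$ is bounded, by Lemma 2 and (M2). ∎

### Proof of Corollary B

Part (1) is the case $A=JE$ with $P$ an ordinary net, together with Lemma 1(3).

For part (2), let $G$ contain exactly one member of each $\equiv_E$-class of nonzero regions. Let $RA$ be the ordinary net underlying the resulting $LA$. Each combination of $LA$ is equivalent to exactly one member of $G\cup\{0\}$. So, for an ordinary net $P$, each morphism $LA\to P$ has exactly one functional representative.

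The functional maps $RA\to P$ are therefore in bijection with $\mathbf{EvSym}(A,[\![P]\!])/{\sim}$, naturally with respect to functional maps in $P$. This gives a left biadjoint as before. ∎

## 6. Sharpness

In this section, target nets are ordinary nets.

**Example 6.** Let $P$ have one place $p$ holding two tokens, and one transition that consumes one token and produces none. Then $[\![P]\!]$ consists of two concurrent, symmetric events.

Let $E=\{1,2,3\}$ consist of three pairwise conflicting events. Its configurations have at most one element, so all eight maps $JE\to[\![P]\!]$ are symmetric to each other. The left side of (LP) thus has one isomorphism class.

The right side contains three distinct maps $\varphi_1,\varphi_2,\varphi_3$, given by

$$\varphi_i^*p=(\bot,\{i\})+(\bot,E\setminus\{i\}).$$

So (LP) fails. Everything here is finite, and the isolated place $(\bot,\varnothing)$ is not used. The example therefore also applies under the conventions of [LP].

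The step that fails in [LP] is the last assertion of Proposition 4.6 there, that $f\sim g$ implies $\hat f=\hat g$. It implies only $\hat f\approx\hat g$. A net map out of $\mathcal NE$ also records which conflicting events compete for the same token, and no single configuration detects this.

### Proof of Theorem C

**(1)⇒(2)** is trivial.

**(2)⇒(3).** The relation $\sim$ is tested on configurations. So (2) and naturality imply that two maps $\mathcal NE\to P$ are equal if they agree on every configuration. By Lemma 1(3), $\approx$ is then equality on $\mathbf{Petri}(\mathcal NE,P)$.

Suppose that (3) fails, and let $e=(X,t)$ be a minimal event violating it. Choose $s$-tokens $c\in X$ and $c'\notin X$ in the same batch. Put $y=[e]\setminus\{e\}$. No event of $y$ consumes $c$, so by minimality none consumes $c'$. Hence $X'=(X\setminus\{c\})\cup\{c'\}$ lies in the cut of $y$. By (U), $e'=(X',t)$ extends $y$.

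Let $E$ consist of $y$ and two conflicting events $e_1,e_2$, both above all of $y$. Define maps $f,g:E\to U$ that fix $y$, with

$$fe_1=fe_2=ge_1=e,\qquad ge_2=e'.$$

The events $e$ and $e'$ have the same label and take equally many tokens from each batch. So $f\sim g$, and $\hat f\approx\hat g$.

Now count the summands in (2) whose clique contains both $e_1$ and $e_2$. There are $\mathrm{pre}(s,t)$ of them for $f$, and one fewer for $g$. So $\hat f\ne\hat g$, a contradiction.

**(3)⇒(4).** Let $\theta$ be a symmetry, and assume inductively that it fixes all $a<e$. Then $e$ and $\theta e$ have the same label and take equally many tokens from each batch. By (3), they consume the same tokens. So $\theta e=e$.

**(4)⇒(1).** Under (4), $\sim$ is equality on maps into $[\![P]\!]$. The natural function $f\mapsto\hat f$ is then injective by Proposition 4 and surjective by Lemma 3.

**The last assertion.** Take $E$ from Example 6, and suppose that a net $Q$ can replace $\mathcal NE$. By Corollary B(1) and the Yoneda lemma, there is $j:\mathcal NE\to Q$ such that $\chi\mapsto\chi j$ is a bijection

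$$\mathbf{Petri}(Q,P)\to\mathbf{Petri}(\mathcal NE,P)/{\approx}$$

for every $P$. Choose $h:Q\to\mathcal NE$ with $hj\approx\mathrm{id}$.

A combination that is $\equiv_E$ to a place $(a,K)$ equals that place: its post makes it a single place $(a,K')$, and its flows give $K'=K$. So $hj=\mathrm{id}$.

The maps of Example 6 satisfy $\varphi_1\approx\varphi_2$, that is, $\varphi_1hj\approx\varphi_2hj$. Injectivity gives $\varphi_1h=\varphi_2h$. Composing with $j$ gives $\varphi_1=\varphi_2$, a contradiction. ∎

### Proof of Theorem D

Let $A$ have events $a_i,b_i,c_i$ for $i=0,1$, with $a_i<b_i$, $a_i<c_i$ and $b_i\mathrel\#c_i$. Its symmetries are the restrictions of the identity and of the automorphism that exchanges the two indices.

We define nets $P_0$ and $P_1$, both with transitions $a,b,c$. Each has a place $p$ with two initial tokens, from which $a$ consumes one. The other places are initially empty.

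- $P_0$ has a place $p_K$ for each $K\subseteq\{b,c\}$. The transition $a$ puts one token in $p_K$, and each member of $K$ consumes one.
- $P_1$ has a place $r$. The transition $a$ puts two tokens in $r$, and each of $b,c$ consumes one.

Let $\varphi,\psi:P_0\to P_1$ be the identity on transitions and on $p$, with

$$\varphi^*r=p_b+p_c,\qquad\psi^*r=p_\varnothing+p_{bc}.$$

Define $v:A\to[\![P_0]\!]$ as follows. The event $va_i$ is the firing of $a$ that uses the $i$-th initial token. The events $vb_i$ and $vc_i$ are the firings of $b$ and $c$ that use only tokens produced by $va_i$. This map preserves symmetry. Also $\varphi\hat v\approx\psi\hat v$, since in both the flow through $r$ is one token from $a_i$ to each of $b_i$ and $c_i$.

Suppose that there is a left biadjoint, with unit $u:A\to[\![Q]\!]$ at $A$. Then $\chi\mapsto[\![\chi]\!]u$ is an equivalence $\mathcal K(Q,P)\to\mathbf{EvSym}(A,[\![P]\!])$ for every $P$.

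By essential surjectivity and (4), there is $h:Q\to P_0$ with $h\hat u\approx\hat v$. Hence $[\![\varphi h]\!]u\sim[\![\psi h]\!]u$. By fullness there is a 2-cell $\varphi h\Rightarrow\psi h$, so $[\![\varphi h]\!]\sim[\![\psi h]\!]$. By (4), this gives $\varphi h\varepsilon\approx\psi h\varepsilon$. Writing $m_K=h^*p_K$, we conclude that

$$w_{m_b}+w_{m_c}=w_{m_\varnothing}+w_{m_{bc}}\quad\text{throughout }U(Q).\tag{5}$$

We construct an event that violates (5). Let $t_a,t_b,t_c$ be the labels of $ua_i,ub_i,uc_i$. They do not depend on $i$, and $h$ sends them to $a,b,c$. From $h\hat u\approx\hat v$ and (3) we get

$$w_{m_b}(ua_i,ub_i)=w_{m_{bc}}(ua_i,ub_i)=w_{m_{bc}}(ua_i,uc_i)=1.$$

Since $\mathrm{post}(m_{bc},t_a)=1$, exactly one place $s$ in the support of $m_{bc}$ receives tokens from $t_a$, and it receives one. Let $z_i$ be the $s$-token produced by $ua_i$. By the last display, both $ub_i$ and $uc_i$ consume $z_i$. Thus $\mathrm{pre}(s,t_c)>0$. Since $\mathrm{pre}(m_b,t_c)=0$, it follows that $m_b(s)=0$.

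The events $ub_0$ and $ub_1$ consume disjoint subsets of the cut of $\{ua_0,ua_1\}$. In the set consumed by $ub_0$, replace $z_0$ by $z_1$. By (U), the resulting set defines an event $d$ labelled $t_b$. At the pair $(ua_0,d)$:

- $w_{m_b}=1$, because $m_b(s)=0$;
- $w_{m_{bc}}=0$, because $d$ does not consume $z_0$;
- $w_{m_\varnothing}=0$, because $\mathrm{pre}(m_\varnothing,t_b)=0$.

This contradicts (5). ∎

## 7. Ungrounded nets: proof of Theorem E

If $\mathrm{pre}(-,t)=0$, let the generating rule create events $(\varnothing,t,n)$ for all $n\in\mathbb N$. Each has label $t$ and consumes nothing. For such $t$, property (U) now says that a configuration is extended by any of these events that it does not already contain.

Two proofs need an extra case.

- In the extension argument of Lemma 2, if $e$ consumes nothing, send it to some $(\varnothing,\ell e,n)\notin y$. Such an event exists because $y$ is finite.
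- In Lemma 3, assume that $E$ is countable and fix an injection $\nu:E\to\mathbb N$. If $\varphi e$ has no inputs, then $X_e=\varnothing$, and we put $fe=(\varnothing,\varphi e,\nu e)$. This event is not in $fy$, so the induction goes through.

The only other use of groundedness was to show that $[\![P]\!]$ is bounded, which is not claimed here. Boundedness of $A$ was used only to show that $LA$ is grounded. So Propositions 4 and 5 hold for every countable $A$, with the same proofs, and they give the equivalence.

For naturality, let $h:A\to A'$ be a map of countable structures. Choose $u':A'\to[\![LA']\!]$ with $\widehat{u'}\approx q'$. Then $q'\circ\mathcal Nh\approx\widehat{u'h}$. This morphism is invariant and depends only on the $\sim$-class of $h$. Proposition 5 gives a unique morphism $Lh$ with $Lh\circ q\approx q'\circ\mathcal Nh$. Uniqueness makes $L$ functorial, and the identity $\widehat{fh}=\hat f\circ\mathcal Nh$ gives naturality in $A$. ∎
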